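\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{axiom}[thm]{Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Analytic continuation of Floer ranks]{Analytic continuation of Floer ranks and the symplectic dynamical Mordell--Lang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a symplectomorphism isotopic to the identity. The symplectic dynamical Mordell--Lang problem asks whether the rank of $HF(\phi^kL_0,L_1)$ is periodic in $k$, up to finitely many exceptions. Earlier results required a smooth Fukaya category together with monotonicity or genericity. We prove that smoothness alone suffices, and that homological monotonicity of the Lagrangians alone suffices. Both proofs continue a local description of Floer cohomology along the flux. In general the answer is negative: the rank can count the solutions of an arbitrary Diophantine equation, and can be nonzero exactly when $k$ is a square.
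\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $(X,\omega)$ be a closed symplectic manifold, and let $\Symp_0(X)$ be the identity component of its symplectomorphism group. We work over the Novikov field $\Lambda=\mathbb C((T^{\R}))$. For Lagrangians $L_0,L_1$ and $\phi\in\Symp_0(X)$, put
\[
r(k)=\dim_\Lambda HF(\phi^kL_0,L_1),\qquad k\in\Z .
\]
The dynamical Mordell--Lang theorem \cite{Bell,BGT} says that the times at which an orbit of an automorphism of a complex variety visits a subvariety form a finite union of points and arithmetic progressions. The symplectic problem asks for the same conclusion about the level sets of $r$. Kartal \cite{K1}, motivated by a conjecture of Seidel, obtained it when the Fukaya category is smooth and suitably generated and, in addition, $X$ is monotone or $\phi$ is generic.

Our first theorem separates these hypotheses. Admissible pairs are those for which classical Floer theory applies (Definition \ref{admissible}). Smooth Fukaya categories are defined in Section \ref{ss_axiom}. We write $\mu$ for the Maslov class.

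\begin{thm}\label{main}
Let $\phi\in\Symp_0(X)$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose $(L_0,L_1)$ is admissible and there is $\tau\in\R$ with $\omega=\tau\mu$ on $H_2(X,L_i)$ for $i=0,1$. Then $r$ is constant outside a finite set, whose size is bounded independently of $\phi$.
\item[(b)] Suppose $L_0,L_1$ are objects of a smooth Fukaya category of $X$. Then $r$ agrees with a periodic sequence outside a finite set, and $r$ is bounded independently of $\phi$.
\end{enumerate}
\end{thm}

Part (a) assumes nothing about the Fukaya category. Part (b) assumes no monotonicity, rationality or genericity. Periods do occur in (b), as one sees by translating a circle in $T^2$ by a rational vector. Our second theorem shows that some hypothesis is necessary.

\begin{thm}\label{counter}
Let $P\in\Z[x_0,\dots,x_m]$ with $m\geq1$. There are a closed aspherical symplectic manifold $X$, an element $\phi\in\Symp_0(X)$ and $\pi_1$-injective Lagrangian tori $L_0,L_1$ such that, for all $k\geq1$,
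\[
r(k)=2^{m+2}\cdot\#\{j\in\{1,\dots,k\}^m : P(k,j)=0\}.
\]
When this number is zero, $\phi^kL_0$ and $L_1$ are disjoint.
\end{thm}

Theorems \ref{main}(a) and \ref{counter} use only classical Floer theory. Theorem \ref{main}(b) uses two standard formal properties of Fukaya categories, which we state as Axiom \ref{ax} and do not reprove. For smooth Fukaya categories, the periodicity question remains open when $\phi$ is not isotopic to the identity.

\subsection{Applications}
Suitable choices of $P$ give the following examples.

\begin{prop}\label{app1}
Among the examples of Theorem \ref{counter}:
\begin{enumerate}
\item[(i)] there is one of dimension $10$ in which $r(k)=8$ if $k\geq1$ is a square and $r(k)=0$ for all other $k\geq 1$;
\item[(ii)] there is one in which, for $k\geq2$, the torus $\phi^kL_0$ is Hamiltonian displaceable from $L_1$ exactly when $k$ is prime;
\item[(iii)] no algorithm decides from $P$ whether $r(k)\neq0$ for some $k\geq1$.
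\end{enumerate}
\end{prop}

The uniform bound in Theorem \ref{main}(b) shows that Floer-theoretic growth depends only on the symplectic mapping class, even when $H^1(X;\R)\neq0$.

\begin{prop}\label{app2}
Let $\cF$ be a smooth Fukaya category with generator $G$, and let $f$ be a symplectomorphism preserving the class of branes of $\cF$. There is $\ell$ such that, for every $g$ symplectically isotopic to $f$ and every $k$,
\[
\ell^{-1}\dim HF(G,f^kG)\leq\dim HF(G,g^kG)\leq\ell\,\dim HF(G,f^kG).
\]
\end{prop}

\subsection{Floer ranks beyond small flux}
Our starting point is Yuan's analytic continuation of unobstructedness \cite{Yuan}. He regards the obstruction of a Lagrangian as a convergent series in the flux. Fukaya's trick identifies this series with the obstruction of nearby Lagrangians, and connectedness then carries its vanishing through a whole family. We apply this principle to the minors of the Floer differential.

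\subsubsection{Continuous time}
The first outcome needs neither hypothesis of Theorem \ref{main}. It is familiar in family Floer theory; compare \cite{Ab,K1}.

\begin{prop}\label{continuous}
Let $(L_0,L_1)$ be admissible and let $\psi_t$ be a symplectic flow. Then $\dim HF(\psi_tL_0,L_1)$ is constant outside a closed discrete set of $t\in\R$.
\end{prop}

The Mordell--Lang problem concerns the shape of this discrete set near infinity. Theorem \ref{counter} shows that local analyticity does not control it.

\subsubsection{Continuation to infinite time}
Under monotonicity, moving along a ray in $H^1(X;\R)$ changes the local series by a field automorphism of $\Lambda$. The rank is therefore constant on rays, and a single finite matrix governs all fluxes.

Under smoothness we continue an algebraic object instead of a series. Small fluxes give a bounded family of bimodules. We show that the Zariski closure of this family is generically invariant under small translations, and hence under all translations. It follows that $\Symp_0(X)$ acts through an algebraic group, where the $p$-adic identity theorem gives periodicity.

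\subsection{Related work}
The closest results are those of Kartal. In \cite{K1} he interpolates the iterates of $\phi$ by $p$-adic families of bimodules. In \cite{K2} he proves, under generation hypotheses, that the flux action is algebraic for monotone, negatively monotone and Weinstein manifolds.

Several ingredients below have earlier sources. Fukaya's trick is from \cite{Fu1}. The independence of Floer--Novikov homology from the size of the flux goes back to L\^e and Ono \cite{LO,Ono}; Damian \cite{Da} and Gadbled \cite{Ga} gave Lagrangian versions in cotangent bundles. Section \ref{ss_families} is an elementary $\Z/2$-graded substitute for the representability theorem of To\"en and Vaqui\'e \cite{TV}. Generic stabilizers are a standard tool in the theory of stable groups. Mapping tori were used to turn symplectomorphisms into flux by Seidel \cite{Se2}. Scanlon and Yasufuku \cite{SY} encoded Diophantine equations by commuting algebraic maps.

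For recent work on the growth of Floer ranks in nontrivial mapping classes, see \cite{GWX,Lee}.

\section{Floer cohomology and families of bimodules}

\subsection{Admissible pairs}
\begin{defn}\label{admissible}
A pair of closed connected oriented spin Lagrangians $(L_0,L_1)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\omega$ vanishes on $\pi_2(X,L_i)$ for $i=0,1$;
\item $\omega=\lambda\mu$ on both groups for the same $\lambda>0$, and the two Lagrangians have the same count of Maslov index two disks through a generic point.
\end{itemize}
\end{defn}

Let such a pair meet transversely in $N$ points, and fix a generic path $J$ of tame almost complex structures. The Floer differential is the $N\times N$ matrix $D$ with entries $\sum_u\pm T^{\omega(u)}$, where $u$ runs over rigid strips. Thus $\dim HF=N-2\rank D$. This number is independent of $J$ and invariant under Hamiltonian isotopies \cite{Fl,Oh}.

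Flux is a surjective homomorphism from the universal cover of $\Symp_0(X)$ to $H^1(X;\R)$, and its kernel consists of the classes of Hamiltonian isotopies \cite[\S10.2]{MS}. We may therefore define
\[
R(a)=\dim HF(\psi L_0,L_1),
\]
where $\psi$ is the endpoint of any symplectic isotopy of flux $a$. If $\phi$ is the endpoint of an isotopy of flux $a$, then $r(k)=R(ka)$.

\subsection{Fukaya categories}\label{ss_axiom}
By a \emph{Fukaya category} of $X$ we mean an uncurved, cohomologically unital, $\Z/2$-graded $A_\infty$ category $\cF$ over $\Lambda$, whose objects are branes on closed Lagrangians, with the following properties.

\begin{axiom}\label{ax}\
\begin{enumerate}
\item[(F1)] The groups $HF(K,K')$ are finite-dimensional. If $K$ and $K'$ are transverse, the dimension is at most $\#(K\cap K')$ times the product of the ranks of their local systems.
\item[(F2)] Symplectic isotopies starting at the identity carry branes to branes and induce autoequivalences of $\cF$. Up to isomorphism of functors, this is an action of the universal cover of $\Symp_0(X)$ in which Hamiltonian isotopies act trivially.
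\end{enumerate}
\end{axiom}

See \cite[Section 10]{Se1} for the classical construction and \cite{Fu2,AFOOO} for general closed manifolds. We use nothing else about the construction.

We call $\cF$ \emph{smooth} if it is split-generated by a finite sum $G$ of branes whose endomorphism algebra is homologically smooth. Let $A$ be a unital dg model of this algebra and put $B=A\otimes A^{op}$. Smoothness means that the bimodule $A$ is a retract of an iterated cone $C$ of $c$ shifted copies of $B$, for some $c$. For a dg module $M$, write $|M|$ for the total dimension of its cohomology.

\begin{lem}\label{length}
A right $A$-module $M$ with $|M|<\infty$ is a retract of an iterated cone of at most $c|M|$ shifted copies of $A$. A bimodule $M$ with $|M|<\infty$ is a retract of an iterated cone of at most $c^2|M|$ shifted copies of $B$.
\end{lem}
\begin{proof}
A module $M$ is a retract of $M\otimes_AC$, which is built from $c$ shifted copies of $M\otimes_\Lambda A\simeq H(M)\otimes_\Lambda A$. For a bimodule, use $C\otimes_AM\otimes_AC$ in the same way.
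\end{proof}

\subsection{Families of bimodules}\label{ss_families}
Assume that $\cF$ is smooth. A \emph{variety} will be a reduced affine scheme of finite type over the algebraically closed field $\Lambda$, identified with its set of $\Lambda$-points.

A \emph{family} over a variety $S$ is an object $\cE$ of the thick subcategory generated by $B\otimes\mathcal O(S)$ in the homotopy category of dg $B\otimes\mathcal O(S)$-modules. Families can be pulled back. Their fibres $\cE_s$ are homotopically projective bimodules, so morphisms and tensor products of fibres are the derived ones.

\begin{lem}\label{families}\
\begin{enumerate}
\item[(i)] If $\cE,\cE'$ are families over $S$, so is $\cE\otimes_{A\otimes\mathcal O(S)}\cE'$.
\item[(ii)] The set $\{s:\cE_s\cong\cE'_s\}$ is constructible. The function $s\mapsto|\Hom(\cE_s,\cE'_s)|$ is bounded and has constructible level sets.
\item[(iii)] For each $n$ there is a family whose fibres include, up to quasi-isomorphism, every bimodule $M$ with $|M|\leq n$.
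\end{enumerate}
\end{lem}
\begin{proof}
As a complex, $A$ is homotopy equivalent to the finite-dimensional space $H(A)$. Hence $B\otimes_AB$ is homotopy equivalent to a finite sum of shifts of $B$. Passing to cones and retracts gives (i).

For the same reason, $\Hom(\cE,\cE')$ is a homotopy retract of a complex $V$ of finitely generated free $\mathcal O(S)$-modules, and its formation commutes with base change. Indeed, both assertions hold for $\cE=\cE'=B\otimes\mathcal O(S)$, and both pass to cones and retracts. Choose chain maps
\[
i:\Hom(\cE,\cE')\to V,\qquad p:V\to\Hom(\cE,\cE'),\qquad pi\simeq\mathrm{id}.
\]
Every morphism $\cE_s\to\cE_s'$ is homotopic to $p(x)$ for a cycle $x\in V_s$. A closed morphism $f$ is null-homotopic exactly when $i(f)$ is a boundary.

With such models for all four $\Hom$ complexes between $\cE$ and $\cE'$, composition is described by the $\mathcal O(S)$-bilinear maps $(y,x)\mapsto i(p(y)p(x))$. The existence of mutually inverse morphisms thus amounts to the solvability of finitely many polynomial equations in finitely many unknowns. By Chevalley's theorem this is a constructible condition on $s$. Also, $|\Hom(\cE_s,\cE'_s)|$ is the rank of $ip$ on $H(V_s)$. This proves (ii).

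For (iii), suppose that $\cE$ contains all iterated cones of $l$ shifted copies of $B$. Let $V$ model the morphisms from $B\otimes\mathcal O(S)$, or from its shift, to $\cE$. The pairs $(s,x)$ with $x\in V_s$ an even cycle form a variety, over which there is a tautological morphism $p(x)$. Taking its cone, for both shifts, gives a family containing all iterated cones of length $l+1$. By induction, one family $\cE$ contains all iterated cones of length at most $c^2n$.

Now let $V$ model $\Hom(\cE,\cE)$. Consider the variety of triples $(s,x,y)$, where $x\in V_s$ is an even cycle and
\[
i\big(p(x)^2-p(x)\big)=dy .
\]
Over this variety $p(x)$ is idempotent up to homotopy. It splits, because the homotopy category has countable sums \cite{BN}. Its image is a family containing every retract of every $\cE_s$. Lemma \ref{length} completes the proof.
\end{proof}

\section{Non-archimedean and constructible geometry}

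\subsection{The identity principle}
A \emph{convergent series} on a compact interval $I$ is an expression
\[
f(t)=\sum_jc_jT^{e_j+v_jt},\qquad c_j\in\mathbb C,\quad e_j,v_j\in\R,
\]
in which $e_j+v_jt\to\infty$ at both endpoints of $I$, and hence uniformly on $I$. We collect terms with the same pair $(e_j,v_j)$. These series form a ring, and evaluation at $t\in I$ is a homomorphism to $\Lambda$. The next lemma is a real-parameter form of the identity principle in \cite{Yuan}.

\begin{lem}\label{identity}
A nonzero convergent series has finitely many zeros in $I$.
\end{lem}
\begin{proof}
Fix one nonzero term, and let $E$ be the maximum of its exponent on $I$. Only finitely many exponents take a value at most $E$ on $I$. These are distinct affine functions, so outside a finite set of $t$ their values are distinct. At such $t$ the series has a unique lowest term and does not vanish.
\end{proof}

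\subsection{Continuation in a group}
A map is \emph{constructible} if its graph is. The \emph{degree} of a constructible set is the number of top-dimensional irreducible components of its closure. We put $\dim\varnothing=-1$. We use the following facts about algebraically closed fields; see \cite[Sections 3.2, 6.2 and 7.4]{Mar}.
\begin{enumerate}
\item[(C1)] The quotient of a constructible set by a constructible equivalence relation can be realized as a constructible set, with constructible quotient map.
\item[(C2)] Constructible bijections preserve dimension and degree. In a constructible family of sets, the fibres of a given dimension form a constructible subset of the base.
\item[(C3)] A constructible group is constructibly isomorphic to an algebraic group (Weil, van den Dries, Hrushovski).
\end{enumerate}

An \emph{ind-constructible group} is a group $\cG$ that is an increasing union of constructible sets $\cG_n$, such that the inclusions, and multiplication and inversion on each $\cG_n$, are constructible maps into some $\cG_{n'}$. A subset of $\cG$ is constructible if it is a constructible subset of some $\cG_n$.

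\begin{prop}\label{hull}
Let $\theta:\R^b\to\cG$ be a homomorphism of abstract groups into an ind-constructible group. If $\theta$ maps a neighbourhood of $0$ into a constructible set, then $\theta(\R^b)$ lies in a constructible subgroup.
\end{prop}
\begin{proof}
Consider all pairs $(U,Y)$ in which $U\subset\R^b$ is nonempty and open, $Y\subset\cG$ is constructible, and $\theta(U)\subset Y$. Choose one for which $(\dim Y,\deg Y)$ is lexicographically minimal. Put
\[
H=\{g\in\cG:\dim(Y\,\triangle\,gY)<\dim Y\},
\]
where $\triangle$ denotes symmetric difference. Translations preserve dimension, so $H$ is a subgroup. If $g\in H$, then $Y\cap gY\neq\varnothing$. Thus $H\subset YY^{-1}$, and $H$ is constructible by (C2).

For small $a$, the open set $U\cap(U+a)$ is nonempty, and $\theta$ maps it into $Y\cap\theta(a)Y$. By minimality, this intersection has the same dimension and degree as $Y$ and as $\theta(a)Y$. Its complement in each of them therefore has smaller dimension, so $\theta(a)\in H$. A neighbourhood of $0$ generates $\R^b$, and hence $\theta(\R^b)\subset H$.
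\end{proof}

We also use a theorem of Cutkosky and Srinivas \cite[Theorem 7]{CS}, which is proved by $p$-adic analysis. Suppose that a cyclic subgroup of a connected commutative algebraic group, over an algebraically closed field of characteristic zero, is Zariski dense. Then every infinite subset of that subgroup is Zariski dense.

\begin{lem}\label{SML}
Let $H$ be an algebraic group over $\Lambda$, and let $\rho:H\to\Z$ be bounded with constructible level sets. For every $g\in H$, the sequence $\rho(g^k)$ agrees with a periodic sequence outside a finite set.
\end{lem}
\begin{proof}
We may assume that $g$ has infinite order. Let $Z$ be the Zariski closure of $\langle g\rangle$, and let $e$ be the index of its identity component $Z^0$. Then $g^e$ generates a dense subgroup of $Z^0$. For each $0\leq j<e$, the function $z\mapsto\rho(g^jz)$ is constant outside a proper closed subset of $Z^0$. By the theorem just quoted, that subset contains only finitely many powers of $g^e$.
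\end{proof}

\section{Continuation of Floer ranks}

\subsection{The local series}
Let $(L_0,L_1)$ be admissible and fix $a\in H^1(X;\R)$. Choose a symplectic isotopy of flux $a$ that moves $L_0$ to a Lagrangian $K$ transverse to $L_1$. Put $N=\#(K\cap L_1)$ and fix a generic $J$.

Represent the classes $\delta\in H^1(X;\R)$ by closed forms $\alpha_\delta$ that depend linearly on $\delta$ and vanish on a fixed open neighbourhood $O$ of $K\cap L_1$. For a strip or cylinder $u$ with boundary on $K$ and $L_1$, let $\partial_0u$ be its boundary on $K$. Define $v(u)\in H_1(X;\R)$ by
\[
\langle\delta,v(u)\rangle=\pm\int_{\partial_0u}\alpha_\delta .
\]
The universal sign is chosen so that this is the area gained by $u$ when $\partial_0u$ is dragged along the symplectic flow of $\alpha_\delta$.

\begin{lem}\label{trick}
For all $\delta$ near $0$, the matrix $D_a(\delta)$ with entries
\[
\sum_u\pm T^{\omega(u)+\langle\delta,v(u)\rangle},
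\]
summed over the rigid $J$-holomorphic strips for $(K,L_1)$, converges. Moreover,
\[
R(a+\delta)=N-2\rank D_a(\delta).
\]
\end{lem}
\begin{proof}
Let $\xi_\delta$ be the symplectic vector field of $\alpha_\delta$, and let $\psi_\delta$ be its time-one map. The compact sets $K\setminus O$ and $L_1\setminus O$ are disjoint. Choose a function $\chi$ equal to $1$ near the first and to $0$ near the second. Let $F_\delta$ be the time-one map of $\chi\xi_\delta$.

For small $\delta$, the diffeomorphism $F_\delta$ agrees with $\psi_\delta$ on $K$, fixes $L_1$ pointwise, and is $C^1$-close to the identity. In particular, $(F_\delta)_*J$ is tame. The map $u\mapsto F_\delta\circ u$ identifies the moduli spaces for $(K,L_1,J)$ with those for $(\psi_\delta K,L_1,(F_\delta)_*J)$, together with their regularity and orientations. Stokes' theorem gives
\[
\omega(F_\delta\circ u)=\omega(u)+\langle\delta,v(u)\rangle .
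\]
So $D_a(\delta)$ is the Floer differential of $(\psi_\delta K,L_1)$. It converges by Gromov compactness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{continuous}]
We must study $R(ta)$, where $a$ is the flux of the flow up to time one. By Lemma \ref{trick}, each $t_0$ is interior to a compact interval on which $R(ta)=N-2\rank D(t)$, where $D(t)$ is a matrix of convergent series.

Let $q$ be the largest size of a minor that is nonzero as a series. By Lemma \ref{identity}, $\rank D(t)=q$ at all but finitely many points of the interval. Two overlapping intervals thus have the same generic value $N-2q$. Since $\R$ is connected, this value is the same on all the intervals.
\end{proof}

\subsection{Continuation along rays}
\begin{proof}[Proof of Theorem \ref{main}(a)]
\emph{Step 1: the centre.}
Let $W$ be the second real homology group of the mapping cone of $L_0\sqcup L_1\to X$. The linear form $\omega-\tau\mu$ on $W$ vanishes on the images of $H_2(X,L_0;\R)$ and $H_2(X,L_1;\R)$.

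Suppose $w\in W$ and $\partial_0w$ vanishes in $H_1(X;\R)$. Then the other boundary of $w$ vanishes there too. After subtracting classes from these two relative groups, $w$ comes from $H_2(X;\R)$. Hence $(\omega-\tau\mu)(w)=0$.

It follows that $\omega-\tau\mu$ factors through $w\mapsto[\partial_0w]\in H_1(X;\R)$. So there is $a_*\in H^1(X;\R)$ such that
\[
\omega(w)=\tau\mu(w)-\langle a_*,v(w)\rangle
\]
for every cylinder $w$ with boundary on $L_0$ and $L_1$. A symplectic isotopy of $L_0$ of flux $a$ preserves $\mu(w)$ and adds $\langle a,v(w)\rangle$ to the area. For cylinders with boundary on $K$ and $L_1$ we obtain
\begin{equation}\label{cylinder}
\omega(w)=\tau\mu(w)+\langle a-a_*,v(w)\rangle .
\end{equation}

\emph{Step 2: the areas of strips.}
On smooth strips between points of $K\cap L_1$, the quantity
\[
\omega(u)-\tau\ind(u)-\langle a-a_*,v(u)\rangle
\]
is additive under concatenation and changes sign under reversal. By \eqref{cylinder} it vanishes when the two ends of $u$ coincide. It therefore equals $h(x)-h(y)$ for some function $h$ on $K\cap L_1$, where $x,y$ are the ends of $u$. For rigid holomorphic strips,
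\begin{equation}\label{strip}
\omega(u)=\tau+h(x)-h(y)+\langle a-a_*,v(u)\rangle .
\end{equation}
Let $\bar D_a(z)$ be the matrix with entries $\sum_u\pm T^{\langle z,v(u)\rangle}$. By \eqref{strip}, rescaling rows and columns turns $D_a(\delta)$ into $\bar D_a(a+\delta-a_*)$. The two matrices have the same rank.

\emph{Step 3: rays.}
Put $z=a-a_*$. For small $\epsilon$, the matrix $\bar D_a((1+\epsilon)z)$ is the image of $\bar D_a(z)$ under the field automorphism $T^e\mapsto T^{(1+\epsilon)e}$ of $\Lambda$. By Lemma \ref{trick}, $R(a+\epsilon z)=R(a)$. Thus $R$ is locally constant, and hence constant, on every open ray issuing from $a_*$.

\emph{Step 4: a finite matrix.}
Take $a=a_*$, and let $N_*$ be the corresponding number of intersection points. By \eqref{strip}, the rigid strips have bounded area, so there are finitely many of them. Hence $\bar D_{a_*}(z)$ is defined for every $z$. For any $z$ and sufficiently small $\epsilon>0$, Step 3 and Lemma \ref{trick} give
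\[
R(a_*+z)=R(a_*+\epsilon z)=N_*-2\rank\bar D_{a_*}(\epsilon z)=N_*-2\rank\bar D_{a_*}(z).
\]
Each minor of $\bar D_{a_*}(z)$ is a finite sum $\sum_jc_jT^{\langle z,v_j\rangle}$ with distinct $v_j$. Whether it vanishes depends only on which of the equations $\langle z,v_i-v_j\rangle=0$ hold.

There is thus a finite set $\mathcal H$ of affine hyperplanes through $a_*$ such that $R(a)$ depends only on which members of $\mathcal H$ contain $a$. A line is either contained in a given hyperplane or meets it at most once. So $r(k)=R(ka)$ is constant outside a set of at most $\#\mathcal H$ integers.
\end{proof}

\subsection{Continuation of the action}
Let $\cF$ be smooth. Let $\cG$ be the group of quasi-isomorphism classes of bimodules $M$ that are invertible under the derived tensor product and satisfy $|M|,|M^{-1}|<\infty$. Let $\cG_n$ be the subset on which $|M|,|M^{-1}|\leq n$.

\begin{lem}\label{indgroup}
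The group $\cG=\bigcup_n\cG_n$ is ind-constructible. For a bimodule $M'$ with $|M'|<\infty$, the function $M\mapsto|\Hom(M,M')|$ is bounded on each $\cG_n$ and has constructible level sets there.
\end{lem}
\begin{proof}
Let $\cE$ be a family over $S$ as in Lemma \ref{families}(iii). Consider the pairs $(s,s')$ such that
\[
|\cE_s|,|\cE_{s'}|\leq n,\qquad \cE_s\otimes_A\cE_{s'}\cong A\cong\cE_{s'}\otimes_A\cE_s .
\]
By Lemma \ref{families}, these pairs form a constructible set, and isomorphism of the first members is a constructible equivalence relation. The quotient is $\cG_n$, which is constructible by (C1).

Products of two elements of $\cG_n$, and their inverses, are fibres of a family. They therefore lie in some $\cG_{n'}$. The graphs of inclusion, multiplication and inversion are defined by isomorphisms between fibres of families, so they are constructible. Finally, $M'$ is a family over a point by Lemma \ref{length}, and the last assertion follows from Lemma \ref{families}(ii).
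\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The Yoneda functor $\hom(G,-)$ embeds $\cF$ in perfect $A$-modules. An autoequivalence $\Phi$ acts there by tensor product with the invertible bimodule $\hom(G,\Phi G)$. By (F2) and the description of the kernel of flux, we obtain a homomorphism
\[
\theta:H^1(X;\R)\to\cG,\qquad |\theta(a)|=\dim HF(G,\psi_aG).
\]
Here $\psi_a$ is the time-one map of a closed form representing $a$, and we choose these forms to depend linearly on $a$.

Let $G'$ be a Hamiltonian image of $G$ transverse to $G$. For small $a$, the Lagrangians in $\psi_aG'$ remain transverse to those in $G$, with the same number of intersection points. By (F1) and (F2), $|\theta(a)|$ is bounded near $0$. Since $\theta(a)^{-1}=\theta(-a)$, the map $\theta$ sends a neighbourhood of $0$ into some $\cG_n$.

By Proposition \ref{hull}, the whole image of $\theta$ lies in a constructible subgroup $H$. By (C3), we may regard $H$ as an algebraic group.

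Let $Y_0,Y_1$ be the modules of $L_0,L_1$, and put $M'=\Hom_\Lambda(Y_0,Y_1)$. Then $|M'|<\infty$, and adjunction gives
\[
\dim HF(\psi_aL_0,L_1)=|\Hom_A(Y_0\otimes_A\theta(a),Y_1)|=|\Hom_B(\theta(a),M')| .
\]
By Lemma \ref{indgroup}, the right side is $\rho(\theta(a))$ for a bounded function $\rho$ on $H$ with constructible level sets. This proves the uniform bound. If $\phi$ is the endpoint of an isotopy of flux $a$, then $r(k)=\rho(\theta(a)^k)$, and Lemma \ref{SML} proves periodicity.
\end{proof}

\section{Diophantine flows}

We construct the examples of Theorem \ref{counter}. A surface diffeomorphism will enumerate the candidates $j$, and a torus fibre will test the equation $P(k,j)=0$.

\subsection{The fibre}
Let $\cP\subset\Z[x_0,\dots,x_m]$ be a finitely generated subgroup that contains $1$ and $P$ and is invariant under integer translations of the variables. For example, one may take all polynomials of sufficiently large bounded degree. Let $n$ be its rank. Translation of $x_i$ by $1$ defines commuting automorphisms $A_0,\dots,A_m$ of $\cP$. They act linearly and symplectically on the torus
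\[
Z=(\cP_\R/\cP)\times(\cP_\R^*/\cP^*),
\]
whose points we write as $(p,q)$. Evaluation at $0$ is a primitive element $\mathrm{ev}\in\cP^*$. Define Lagrangian tori
\[
F=\{p=\sqrt2\,P\},\qquad F'=\{p(0)\in\Z,\ q\in\R\,\mathrm{ev}/\Z\,\mathrm{ev}\}.
\]
For $j\in\Z^m$, write $A^j=A_1^{j_1}\cdots A_m^{j_m}$. On $A^jA_0^kF$ we have $p(0)=\sqrt2\,P(k,j)$ modulo $\Z$. Consequently,
\begin{equation}\label{test}
A^jA_0^kF\cap F'\neq\varnothing\iff P(k,j)=0,
\end{equation}
and a nonempty intersection is a single clean circle.

\subsection{The base}
Start with the cylinder $\R\times\R/\Z$, with coordinates $(x,y)$. Replace small disks centred at $(l+\frac14,\frac18)$ and $(l+\frac34,\frac58)$, for $l\in\Z$, by one-holed tori. Do this periodically, and extend $dx\wedge dy$ to a periodic area form. Call the resulting surface $\Sigma$, and let $\sigma$ be translation by $1$. The quotient $\Sigma/\sigma$ is a closed surface of genus three.

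Choose a smooth function $h:\R/\Z\to[0,1]$ that equals $0$ on $[0,\frac14]$, equals $1$ on $[\frac12,\frac34]$, and has nonzero derivative elsewhere. The map $(x,y)\mapsto(x+h(y),y)$ extends to an area-preserving diffeomorphism $\eta$ of $\Sigma$. It is the identity on the first row of handles and $\sigma$ on the second, and it commutes with $\sigma$. Put $\gamma=\{x=0\}$ and $\gamma'=\{x=-\frac12\}$.

\begin{lem}\label{curves}
Let $k\geq1$. The curves $\eta^k\gamma$ and $\sigma^j\gamma'$ meet transversely in two points if $1\leq j\leq k$, and are disjoint otherwise. Any two of their lifts to the universal cover of $\Sigma$ meet at most once.
\end{lem}
\begin{proof}
The curves are $\{x=kh(y)\}$ and $\{x=j-\frac12\}$, which gives the first statement. When they meet, their complement has two bounded components. One contains the handle at $(\frac14,\frac18)$, and the other contains the handle at $(k-\frac14,\frac58)$. So there is no bigon, and \cite[Lemma 1.8]{FM} applies.
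\end{proof}

\subsection{The flow}
Let the $i$-th generator of $\Z^m$ act on $\Sigma^m\times Z$ by $\sigma$ on the $i$-th copy of $\Sigma$ and by $A_i^{-1}$ on $Z$. The quotient $Y$ is a closed aspherical symplectic manifold. The map $(\eta,\dots,\eta,A_0)$ commutes with the action, so it induces a symplectomorphism $\psi$ of $Y$. Let $K$ and $K'$ be the images in $Y$ of $\gamma^m\times F$ and $(\gamma')^m\times F'$. They are embedded, $\pi_1$-injective Lagrangian tori.

Define
\[
X=(Y\times\R\times\R/\Z)\big/\big((w,s+1,t)\sim(\psi(w),s,t)\big),\qquad\omega=\omega_Y+ds\wedge dt .
\]
This is a closed aspherical symplectic manifold of dimension $2(m+n+1)$. Let $\phi\in\Symp_0(X)$ be the time-one map of the symplectic vector field $\partial_s$. Put
\[
L_0=K\times\{0\}\times\R/\Z,\qquad L_1=K'\times\{0\}\times\R/\Z .
\]
We give these tori the spin structures defined by their invariant framings. Since $\pi_2(X,L_i)=0$, the pair is admissible. Note that $\phi^kL_0=\psi^kK\times\{0\}\times\R/\Z$.

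\begin{proof}[Proof of Theorem \ref{counter}]
The torus $\psi^kK$ lifts to $(\eta^k\gamma)^m\times A_0^kF$ in $\Sigma^m\times Z$. The full preimage of $K'$ is
\[
\bigsqcup_{j\in\Z^m}\ \sigma^{j_1}\gamma'\times\dots\times\sigma^{j_m}\gamma'\times A^{-j}F' .
\]
By Lemma \ref{curves} and \eqref{test}, the $j$-th piece meets the lift exactly when $j\in\{1,\dots,k\}^m$ and $P(k,j)=0$. It then does so in $2^m$ clean circles. Thus $\phi^kL_0\cap L_1$ consists of $2^m$ clean two-tori for each solution $j$. In particular, it is empty when there is no solution.

It remains to rule out cancellation. In the contractible universal cover of $X$, each lift of either Lagrangian is a product of $m$ lines in the universal cover of $\Sigma$, an affine Lagrangian subspace of $\R^{2n}$, and a line in the $(s,t)$-plane. By Lemma \ref{curves}, a lift of $\phi^kL_0$ and a lift of $L_1$ have empty or connected intersection.

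Make the Lagrangians transverse by a Hamiltonian perturbation of size $\epsilon$. Every strip lifts to a strip between one pair of lifts, so both of its ends lie near the same clean component $C$. The lifts are contractible, so the area of the strip is a difference of actions. The unperturbed action is constant on the connected intersection of the two lifts, and hence this area is $O(\epsilon)$. For small $\epsilon$, the Floer complex is therefore the direct sum of the local Floer complexes of the components.

By Po\'zniak's theorem \cite{Poz}, the local complex of $C$ computes the cohomology of $C$, twisted at most by a local system of signs. Near $C$, the pair is the product of a transverse linear pair with two copies of the pair $(S^1,S^1)$ in $T^*S^1$. The framings of both Lagrangians are constant along $C$ in this model. Their spin structures thus agree on each circle, and the local system is trivial. Each component contributes $\dim H^*(T^2;\Lambda)=4$, which gives the stated formula.
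\end{proof}

\section{Applications}

\begin{proof}[Proof of Proposition \ref{app1}]
For (i), take $m=1$ and $P=x_0-x_1^2$. The span of $1$, $x_1$ and $P$ is translation invariant, so we may take $n=3$. Then $\dim X=10$.

For (ii), take $P=(x_1+1)(x_2+1)-x_0$. For $k\geq2$, there is a solution in $\{1,\dots,k\}^2$ exactly when $k$ is composite. In that case $r(k)\neq0$, which prevents Hamiltonian displacement. For prime $k$ the two tori are already disjoint.

For (iii), take $P$ independent of $x_0$. Then $r(k)\neq0$ for some $k\geq1$ exactly when $P$ has a zero in positive integers. This is undecidable by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{app2}]
By Theorem \ref{main}(b), $\dim HF(G,\psi G)$ is bounded for $\psi\in\Symp_0(X)$. By Lemma \ref{length}, there is $\ell$ such that every $\psi G$ is a retract of an iterated cone of at most $\ell$ shifted copies of $G$. For every $K$ we get
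\[
\dim HF(G,\psi K)=\dim HF(\psi^{-1}G,K)\leq\ell\,\dim HF(G,K).
\]
Since $\Symp_0(X)$ is a normal subgroup, $g^k=\psi_kf^k$ with $\psi_k\in\Symp_0(X)$. Apply the inequality to $(\psi_k,f^kG)$ and to $(\psi_k^{-1},g^kG)$.
\end{proof}

\end{document}
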